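\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\End}{\mathit{End}_{\mathit{Cat}}}
\newcommand{\TS}{T^{\prime}_{S}}

\begin{document}

\title[Generic objects]{Generic objects, or how to compare pseudo algebras over operads and theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fiore, Hu, and Kriz that pseudo algebras over an operad coincide with pseudo algebras over the theory it generates, taken with the canonical Laplaza set. The proof adjoins generic objects to an algebra and evaluates each coherence diagram at them.
\end{abstract}

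\maketitle

\section{Introduction}

Passing from algebras to pseudo algebras turns identities into natural isomorphisms, and one has to say which diagrams of these isomorphisms commute. For algebras over an operad $C$, two answers are available. Gould \cite{gould} works entirely with operads, so that a variable is never repeated or omitted. Fiore, Hu, and Kriz \cite{fhk} work with the theory $T$ generated by $C$, where variables may be used freely, and select the diagrams by means of the {\em Laplaza set} $S=C\subseteq T$ (see also Section 6.2 of \cite{thesis}). Their main comparison theorem, Proposition 2.6 of \cite{fhk}, says that the two answers agree. This theorem is the subject of the present note.

\vspace{3mm} The content of the theorem is that the second answer asks for nothing more than the first. For instance, a theory lets us apply a symmetry $a\oplus b\to b\oplus a$ to $a\oplus a$, and later substitute a constant for $a$ or discard the result. Thus a morphism between two operad words may be assembled from pieces which make no sense in an operad. One must show that its value is nevertheless the one prescribed by the operad.

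\vspace{3mm} The only earlier proof known to us is the one in \cite{fhk}. It forms the free categorical theory on Gould's categorical operad $C'$, and represents the objects and morphisms of that theory by pairs, consisting of a map of finite sets and an element of $C'$, modulo permutations. A comparison functor is then seen to be full, and is shown to be faithful by building a left inverse, which requires an existence and uniqueness statement for isomorphisms between such pairs.

\vspace{3mm} The proof given here needs no description of the morphisms of any free theory. We enlarge a $C'$-algebra $X$ by new objects $x_1,\dots,x_n$, on which operations are performed formally as long as no $x_i$ is used twice, and in $X$ otherwise. The enlarged category contains $C'(n)$ as a summand. A coherence diagram, evaluated at $x_1,\dots,x_n$, has its endpoints in this summand, where parallel morphisms are equal. So it commutes, however its sides were assembled, and we map it back to $X$. The same enlargement, applied to a point, supplies the one fact about $T$ that we need. We obtain the theorem in the strong form established in the proof in \cite{fhk}, as an isomorphism of categorical theories.

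\vspace{3mm} The ingredients have classical sources. Testing an equation on generators goes back, for theories, to Lawvere \cite{lawvere}, and for coherence questions to Mac Lane \cite{maclane} and Kelly \cite{kelly}, who use free algebras. Our enlargement is a truncated substitute for a free algebra. It is an operadic version of Clifford's extension of a semigroup by means of a partial homomorphism \cite{clifford}. We construct it in Section \ref{s2} and prove the theorem in Section \ref{s3}. Only definitions are taken from \cite{fhk}.

\section{Generic Objects in Algebras over Operads}
\label{s2}

We use the notation of Definitions 2.2 and 2.3 of \cite{fhk}. A {\em theory} is a sequence of sets with a unit $1$, compositions $\gamma$, and an action $(\;)_f$ of the maps $f:\{1,\dots,k\}\to\{1,\dots,\ell\}$, subject to associativity, unitality, and equivariance. In an {\em operad} only the bijections act. Nullary operations are allowed. {\em Categorical} theories and operads have small categories in place of sets, and sets are regarded as discrete categories.

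An {\em algebra} over a categorical theory or operad $O$ is a category $X$ with a morphism $O\to\End(X)$, where $\End(X)(k)$ is the category of functors $X^k\to X$. Equivalently, we are given functors $O(k)\times X^k\to X$, written $(\theta,\by)\mapsto\theta(\by)$, such that
\begin{equation}\label{elaws}
\begin{aligned}
1(y)&=y,\\
\theta_f(y_1,\dots,y_\ell)&=\theta(y_{f1},\dots,y_{fk}),\\
\gamma(\theta,\theta_1,\dots,\theta_k)(\by_1,\dots,\by_k)&=\theta(\theta_1(\by_1),\dots,\theta_k(\by_k)).
\end{aligned}
\end{equation}
Boldface letters denote tuples. We identify objects with their identity morphisms, so that one formula covers both objects and morphisms. A functor $e$ between algebras {\em commutes with} $\theta$ if $e(\theta(\by))=\theta(e\by)$ for all $\by$. It is a {\em morphism of algebras} if it commutes with every $\theta$.

\begin{defn}\label{dgen}
Let $O$ be a categorical operad, let $X$ be an $O$-algebra, and let $A_1,\dots,A_n$ be objects of $X$. Take a list of distinct letters $\bx=(x_1,\dots,x_n)$. For a set $I$ of $m$ of these letters, let $O_I$ be the category of expressions $p[z_1,\dots,z_m]$, where $p\in O(m)$ and $z_1,\dots,z_m$ is an ordering of $I$, with the convention
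\[
p_\sigma[z_1,\dots,z_m]=p[z_{\sigma1},\dots,z_{\sigma m}]
\]
for permutations $\sigma$. Any one ordering of $I$ identifies $O_I$ with $O(m)$. Put
\[
Y=X\amalg\coprod_{I\subseteq\{x_1,\dots,x_n\}}O_I .
\]
We call $O_{\{x_1,\dots,x_n\}}\cong O(n)$ the {\em top summand}. The {\em generic objects} are the objects $1[x_i]$, which we abbreviate to $x_i$. Let $e:Y\to X$ be the functor which is the identity on $X$ and sends $p[x_{i_1},\dots,x_{i_m}]$ to $p(A_{i_1},\dots,A_{i_m})$.

Call a tuple $\by$ in $Y$ {\em disjoint} if it has the form $(p_1[\bz_1],\dots,p_k[\bz_k])$ and no letter occurs in two of the lists $\bz_j$. This includes the empty tuple. For $\theta\in O(k)$ and $\by\in Y^k$, set
\begin{equation}\label{eact}
\theta(\by)=
\begin{cases}
\gamma(\theta,p_1,\dots,p_k)[\bz_1,\dots,\bz_k]&\text{if $\by$ is disjoint,}\\
\theta(e\by)\in X&\text{otherwise.}
\end{cases}
\end{equation}
\end{defn}

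By equivariance, $e$ and \eqref{eact} do not depend on the orderings used. Formula \eqref{eact} defines a functor $O(k)\times Y^k\to Y$, since the case we are in depends only on the summands containing the entries of $\by$.

\begin{prop}\label{pgen}
The category $Y$ is an $O$-algebra, $e$ is a morphism of $O$-algebras with $e(x_i)=A_i$, and $p(\bx)=p[\bx]$ for all $p\in O(n)$.
\end{prop}

\begin{proof}
We have $e(\theta(\by))=\theta(e\by)$ by the last law \eqref{elaws} for $X$ if $\by$ is disjoint, and by definition if it is not.

Now consider one of the laws \eqref{elaws} for $Y$. If the tuple of all its inputs is disjoint, the law is the unit, equivariance, or associativity axiom of $O$. If not, both sides lie in $X$. This needs comment only for the right side of the last law. There, either some $\by_j$ is not disjoint, so that $\theta_j(\by_j)\in X$, or else two of the $\theta_j(\by_j)$ share a letter; in both cases the value of $\theta$ lies in $X$. Since $e$ is the identity on $X$, we may compare the two sides after applying $e$, and then we have the same law for $X$.

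Finally, $e(x_i)=1(A_i)=A_i$ and $p(\bx)=\gamma(p,1,\dots,1)[\bx]=p[\bx]$.
\end{proof}

\section{Generic Objects and Laplaza Sets}
\label{s3}

Let $C$ be an operad, let $T$ be the free theory on $C$, and let $S(n)$ be the image of $C(n)$ in $T(n)$. Let $W$ be the free theory on the sequence of sets $\{C(n)\}_{n\geq0}$. Thus $W(n)$ consists of the formal words in $x_1,\dots,x_n$ whose operation symbols are the elements of $C$. A word in $W(n)$ is {\em linear} if each $x_i$ occurs in it exactly once. The linear words form the free operad $P$ on the same sequence.

Composing the symbols in a word gives morphisms $\pi:W\to T$ and $P\to C$, the latter written $a\mapsto\overline a$. For linear $a$, the element $\pi(a)$ is the image of $\overline a$. For $a,b\in W(n)$, write $a\approx b$ if $\pi(a)=\pi(b)\in S(n)$. The two notions to be compared are the following \cite{fhk,gould}.

\begin{defn}\label{dps}
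The categorical operad $C'$ has object operad $P$. It has a single morphism $\langle a,b\rangle:a\to b$ if $\overline a=\overline b$, and none otherwise. Its algebras are the {\em pseudo $C$-algebras}.

Let $F$ be the categorical theory with object theory $W$ which is freely generated by morphisms $\iota_{ab}:a\to b$ for $a\approx b$, with $\iota_{aa}=\mathit{Id}$. Let $\TS$ be the quotient of $F$ by the relations
\begin{equation}\label{erel}
\alpha=\beta\qquad\text{for all }\alpha,\beta:a\to b\text{ with }a\approx b.
\end{equation}
Its algebras are the {\em pseudo $(T,S)$-algebras}.
\end{defn}

Definition 2.4 of \cite{fhk} also asks that $\iota_{ab}$ and $\iota_{ba}$ be mutually inverse. This is a case of \eqref{erel}.

\begin{lem}\label{llin}
We have $a\approx b$ if and only if $a$ and $b$ are linear and $\overline a=\overline b$.
\end{lem}

\begin{proof}
Sufficiency is clear. For necessity, apply Proposition \ref{pgen} with $O=C$ and $X$ a point. Then $Y$ is a $C$-algebra, hence a $T$-algebra, and words act on it through $\pi$. By \eqref{eact} and induction on a word $w\in W(n)$, the value $w(\bx)$ lies in $X$ if $w$ repeats a variable, and otherwise lies in $C_I$, where $I$ is the set of variables in $w$.

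Suppose that $\pi(w)$ is the image of $c\in C(n)$. Then $w(\bx)=c[\bx]$ lies in the top summand, so $w$ is linear. Hence also $w(\bx)=\overline w[\bx]$, and so $\overline w=c$. Apply this to $a$ and $b$.
\end{proof}

Define $j:C'\to\TS$ to be the inclusion $P\subseteq W$ on objects, and to send $\langle a,b\rangle$ to the class of $\iota_{ab}$. This is a morphism of categorical operads, because every equation to be checked is an instance of \eqref{erel}.

\begin{thm}[Fiore, Hu, and Kriz]\label{tmain}
Let $E$ be a categorical theory. Every morphism of categorical operads $\varphi:C'\to E$ equals $\psi j$ for a unique morphism of categorical theories $\psi:\TS\to E$. In other words, $j$ induces an isomorphism from the free categorical theory on $C'$ to $\TS$. In particular, composition with $j$ is a bijection from the pseudo $(T,S)$-algebra structures on any category to its pseudo $C$-algebra structures.
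\end{thm}

\begin{proof}
Since $W$ and $P$ are free on the same generators, the object part of $\varphi$ extends uniquely to a morphism of theories defined on $W$. By Lemma \ref{llin} and the freeness of $F$, this extends in turn to a unique morphism
\[
\Phi:F\to E\qquad\text{with}\qquad\Phi(\iota_{ab})=\varphi\langle a,b\rangle .
\]
The equation $\psi j=\varphi$ says exactly that $\psi$ is induced by $\Phi$. So we only have to show that $\Phi$ respects \eqref{erel}.

The same recipe, applied to endomorphism theories, makes every $C'$-algebra an $F$-algebra. A morphism $e$ of $C'$-algebras is then a morphism of $F$-algebras. Indeed, $e$ commutes with the generators of $F$, and the elements with which it commutes include the unit and are closed under $\gamma$, $(\;)_f$, and composition of morphisms.

Fix $n$. The category $X=E(n)$ is an $E$-algebra by substitution:
\[
\theta(y_1,\dots,y_k)=\gamma(\theta,y_1,\dots,y_k)_\nabla,
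\]
where $\nabla:\{1,\dots,kn\}\to\{1,\dots,n\}$ is reduction modulo $n$. (This is composition in the Lawvere category of $E$, and \eqref{elaws} is immediate from the axioms of a theory.) Let $A_i\in X$ be the $i$th projection, that is, the image of the unit under the map $1\mapsto i$. By equivariance and unitality,
\begin{equation}\label{eproj}
\theta(A_1,\dots,A_n)=\theta\qquad\text{for all }\theta\in E(n).
\end{equation}
Regard $X$ as a $C'$-algebra through $\varphi$, so that $F$ acts on it through $\Phi$. Form $e:Y\to X$ as in Proposition \ref{pgen}, with $O=C'$.

Now let $\alpha,\beta:a\to b$ be morphisms of $F(n)$ with $a\approx b$. By Lemma \ref{llin}, $a$ and $b$ are objects of $C'(n)$. Hence $\alpha(\bx)$ and $\beta(\bx)$ are morphisms in $Y$ from $a(\bx)=a[\bx]$ to $b(\bx)=b[\bx]$. These two objects lie in the top summand $C'(n)$, in which parallel morphisms are equal. Therefore $\alpha(\bx)=\beta(\bx)$. Applying $e$ gives
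\[
\Phi(\alpha)(A_1,\dots,A_n)=\Phi(\beta)(A_1,\dots,A_n),
\]
and so $\Phi(\alpha)=\Phi(\beta)$ by \eqref{eproj}.

The statement about algebra structures is the case in which $E$ is the endomorphism theory of a category.
\end{proof}

\noindent{\bf Remark:} We did not use the fact that every element of $C$ is an operation symbol. One may build $W$, $P$, $F$, and $C'$ from any sequence of generators of $C$, and the proof is unchanged. Thus the theorem also holds for Gould's categorification of $C$ with respect to an arbitrary signature \cite{gould}.

\begin{examp}
Let $C$ be the operad of commutative monoids, and let $\tau$ be the morphism $x_1\oplus x_2\to x_2\oplus x_1$ of $C'(2)$. Take a $C'$-algebra $X$ with objects $A_1,A_2$, and form $Y$. The composite $\tau(x_2,x_1)\circ\tau(x_1,x_2)$ is an endomorphism in the top summand, hence an identity. On the other hand, $(x_1,x_1)$ is not disjoint, so $\tau(x_1,x_1)$ is just the morphism $\tau(A_1,A_1)$ of $X$, about which the argument says nothing. This is as it should be: the unwanted relation $\tau(A,A)=\mathit{Id}$, pointed out by Gould \cite{gould}, is what Laplaza sets were introduced to avoid.
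\end{examp}

\end{document}
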